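\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ev}{V'_{\mathrm{ev}}}
\DeclareMathOperator{\had}{had}
\DeclareMathOperator{\cl}{cl}

\title{Oddomorphisms force clique minors of linear order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if a graph $F$ has a weak oddomorphism to a graph $G$, then the Hadwiger number of $G$ is at most an absolute constant times that of $F$. The existence of some bound, which implies the weak Roberson conjecture, was recently announced. A linear bound is optimal up to the constant. It follows that passing to the homomorphism distinguishing closure of a family increases the Hadwiger number by at most a constant factor, although the strong Roberson conjecture is false. It also follows that the smallest non-isomorphic graphs that are homomorphism indistinguishable over the $K_t$-minor-free graphs have $\Theta(t^2)$ edges.

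Along the way we show that a graph with $d$ disjoint dominating sets has a clique minor of order $\Omega(d)$. In particular every lift of $K_d$ has such a minor, which answers a question of Drier and Linial from 2006.
\end{abstract}

\section{Introduction}

Let $\hom(F,G)$ denote the number of homomorphisms from $F$ to $G$. For a family $\F$ of graphs, write $G\cong_\F H$ if $\hom(F,G)=\hom(F,H)$ for every $F\in\F$. This relation, \emph{homomorphism indistinguishability over $\F$}, is isomorphism when $\F$ consists of all graphs~\cite{lovasz}, and even when it consists of the $2$-degenerate graphs~\cite{dvorak}. It is strictly coarser for graphs of bounded treewidth~\cite{CFI,dvorak} and for planar graphs~\cite{qiso,qplanar}. Roberson~\cite{rob} proved that it is also strictly coarser for graphs of bounded degree. His method applies much more widely. A connected graph $G$ gives rise to two non-isomorphic graphs $G_0$ and $G_1$, in the manner of Cai, F\"urer and Immerman~\cite{CFI}, and he showed that $\hom(F,G_0)\ne\hom(F,G_1)$ exactly when $F$ has a \emph{weak oddomorphism} to $G$. The task is then to find out what structure such a map forces in $F$.

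Roberson made two conjectures about minors. The \emph{weak} one~\cite[Conjecture~5]{rob} says that $\cong_\F$ is not isomorphism for any proper minor-closed family $\F$. The \emph{strong} one~\cite[Conjecture~4]{rob} says that a family closed under minors and disjoint unions equals its \emph{homomorphism distinguishing closure}
\[\cl(\F)=\{F: H\cong_\F H' \text{ implies } \hom(F,H)=\hom(F,H')\}.\]
Both would hold if a weak oddomorphism from $F$ to $G$ always made $G$ a minor of $F$. For the weak conjecture, a positive answer to the following is enough.

\begin{question}[{\cite[Question~7]{rob}}]\label{q:rob}
Is there a function $f$ such that every graph with a weak oddomorphism to $K_{f(t)}$ has a $K_t$ minor?
\end{question}

Much has happened since. Neuen~\cite{neuen} proved the strong conjecture for bounded treewidth. Neuen and Seppelt~\cite{NS} proved it for several further families, and proved the weak conjecture for vortex-free families, which include those of bounded genus. Jim\'enez, Moore, Quiroz and Yoo~\cite{JMQY} proved the analogue of the weak conjecture for immersions. On the negative side, Kristj\'ansson showed that oddomorphisms need not yield their targets as minors~\cite{kri1} and then refuted the strong conjecture~\cite{kri2}, and \v{C}ert\'ik~\cite{certik} showed that $f(t)=t$ fails for every $t\ge8$. The closest work to ours is a working paper of Kristj\'ansson, Moore, Neuen, Roberson, Seppelt and Young~\cite{weak} from October 2026, which answers Question~\ref{q:rob} affirmatively and so proves the weak conjecture. We know that paper only through the account in~\cite{certik}, which reports a finite threshold for each $t$ and gives no rate of growth. We use nothing from it.

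\subsection{Contributions}

We determine the order of growth of the best function $f$. Let $\had(G)$ be the \emph{Hadwiger number} of $G$, the order of its largest clique minor. Our main result, Theorem~\ref{thm:main}, is that
\[F \text{ has a weak oddomorphism to } G \quad\Longrightarrow\quad \had(G)<2^{29}\had(F).\]
Thus one can take $f(t)=2^{29}t$. The identity map of $K_{t-1}$ shows that $f(t)\ge t$, so only the constant can be improved.

This recovers the strong conjecture up to a constant factor, as measured by clique minors: if the graphs in $\F$ have Hadwiger number at most $t$, then those in $\cl(\F)$ have Hadwiger number less than $2^{29}t$ (Corollary~\ref{cor:closure}). It also gives examples for the weak conjecture whose number of edges is optimal up to a constant factor (Corollary~\ref{cor:size}).

The larger part of the proof makes no reference to parity, and it shows that the Hadwiger number of any graph is at least a constant times its domatic number (Corollary~\ref{cor:domatic}). Drier and Linial~\cite{DL} observed that every lift of $K_d$ has Hadwiger number $\Omega(d/\sqrt{\log d})$ and asked whether it can be $o(d)$; the question is repeated in~\cite{fox,BCMS}. The fibres of a lift are disjoint dominating sets, so the answer is no. Lifts with fibres of odd size have oddomorphisms to $K_d$, so any linear bound for Question~\ref{q:rob} has to settle their question for those lifts.

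\subsection{Techniques}

The argument is elementary and does not use the graph minor structure theorem. In Section~\ref{sec:oddo} we take a smallest minor of $F$ with an oddomorphism to $K_{m,m}$ and use matroid partition to contract away all even vertices on its larger side. What remains is a set $W$ together with $m$ disjoint sets, each dominating $W$, of total size at most $|W|$.

In Section~\ref{sec:dom} we find a large complete bipartite minor in any such graph. We choose some of the dominating sets and join up their components by short paths for as long as we can. Afterwards, vertices of $W$ that are still linked through unused vertices see the same components, and many such vertices give the minor. The difficulty is that the few vertices on the short paths may carry almost all the edges. In that case their removal breaks the graph into small clusters. We show that this allows us to start again with half as many vertices to join up, which cannot go on forever.

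Joining up a dominating set by short paths goes back to Duchet and Meyniel~\cite{DM}. Merging vertices of a fibre while reducing edges modulo two appears in~\cite{rob} and in~\cite{certik,JMQY,NS}. Oddomorphisms with one odd vertex per fibre are related to the path schemes and Kempe chains of~\cite{KPR,KM}. We recall matroid union being used for bipartite schemes but cannot supply a reference, and we claim no priority for that idea.

\subsection{Preliminaries}

Graphs are finite, simple and have at least one vertex. We write $N(X)$ for the set of neighbours of a set $X$. Contracting $t-1$ edges of a matching shows that $K_{t,t}$ has a $K_{t+1}$ minor. Throughout, $C=2^{28}$.

Let $\psi$ be a homomorphism from $F$ to $G$. A vertex $x$ of $F$ is \emph{odd} (\emph{even}) if it has an odd (even) number of neighbours in $\psi^{-1}(v)$ for every neighbour $v$ of $\psi(x)$. The map $\psi$ is an \emph{oddomorphism} if every vertex is odd or even and every fibre contains an odd number of odd vertices. It is a \emph{weak oddomorphism} if it restricts to an oddomorphism from some subgraph of $F$ to $G$.

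For connected $G$, let $U_0=\varnothing$ and let $U_1$ consist of one vertex of $G$. The vertices of $G_i$ are the pairs $(v,S)$, where $S$ is a set of edges incident to $v$ and $|S|$ is odd exactly when $v\in U_i$. Two pairs $(v,S)$ and $(u,T)$ are adjacent if $uv\in E(G)$ and $uv\notin S\triangle T$. Besides Hall's theorem, we use the following results.

\begin{theorem}[{Roberson~\cite[Theorem~3.13, Lemmas~3.14 and~5.6]{rob}}]\label{thm:rob}
\leavevmode
\begin{enumerate}
\item If $G$ is connected, then $\hom(F,G_0)\ge\hom(F,G_1)$, with strict inequality if and only if $F$ has a weak oddomorphism to $G$. The inequality is strict for $F=G$.
\item If $F$ has a weak oddomorphism to $G$ and $G'$ is a minor of $G$, then some minor of $F$ has an oddomorphism to $G'$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Matroid partition~\cite{EF}]\label{thm:matroid}
Let $r_1,\dots,r_m$ be the rank functions of matroids on a finite set $E$. Then $E$ is a disjoint union of sets $I_1,\dots,I_m$, with $I_i$ independent in the $i$th matroid, if and only if $|X|\le\sum_i r_i(X)$ for all $X\subseteq E$.
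\end{theorem}

\section{Oddomorphisms to complete bipartite graphs}\label{sec:oddo}

Here we replace the parity conditions by a domination condition and a single inequality.

\begin{definition}
An \emph{$m$-system} is a bipartite graph with a nonempty side $W$ of \emph{words} and a side $L$ of \emph{letters}, where the letters are partitioned into $m$ \emph{colours} and every word has exactly one neighbour of each colour. We call these neighbours the letters of the word.
\end{definition}

\begin{theorem}\label{thm:system}
If $F$ has an oddomorphism to $K_{m,m}$, then $F$ has a minor which is an $m$-system with $|W|\ge|L|$.
\end{theorem}

\begin{proof}
We may assume that no minor of $F$ with fewer vertices has an oddomorphism to $K_{m,m}$. Let $V_1,\dots,V_m$ and $V'_1,\dots,V'_m$ be the fibres over the two sides, with unions $V$ and $V'$. By symmetry assume $|V'|\ge|V|$. Let $\ev$ be the set of even vertices in $V'$. For $x\in\ev$, let $a_i(x)\in\Z_2^{V_i}$ be the characteristic vector of the neighbours of $x$ in $V_i$. It has even weight. For each $i$, these vectors represent a matroid on $\ev$, whose rank function we denote by $r_i$.

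Suppose that $I_1,\dots,I_m\subseteq\ev$ are disjoint and $I_i$ is independent in the $i$th matroid. Call the components of $F[V_i\cup I_i]$ the \emph{$i$-blocks}. All the blocks are pairwise disjoint, and each $i$-block meets $V_i$ because $a_i(x)\neq0$ for $x\in I_i$. Consider the linear map on $\Z_2^{V_i}$ that sums the coordinates in each $i$-block. It is onto the space of vectors indexed by the $i$-blocks. Its kernel contains $a_i(x)$ for each $x\in I_i$, since this vector has even weight and is supported in one block. Hence:
\begin{enumerate}
\item[(a)] there are at most $|V_i|-|I_i|$ $i$-blocks;
\item[(b)] if $x\in\ev$ is spanned by $I_i$ in the $i$th matroid, then $x$ has an even number of neighbours in each $i$-block.
\end{enumerate}

We claim that $|X|\le\sum_i r_i(X)$ for all $X\subseteq\ev$. Otherwise take a minimal $X$ violating this, and let $x_0\in X$. By Theorem~\ref{thm:matroid}, $X\setminus\{x_0\}$ can be partitioned into independent sets $I_1,\dots,I_m$. As $\sum_i|I_i|=|X|-1\ge\sum_i r_i(X)$, each $I_i$ spans $X$ in the $i$th matroid. So by (b), every vertex of $X$ has an even number of neighbours in every block.

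Let $F'$ have the blocks and the elements of $V'\setminus X$ as its vertices, with $y\in V'\setminus X$ adjacent to a block when $y$ has an odd number of neighbours in it. This is a minor of $F$ with fewer vertices. Map it to $K_{m,m}$ by sending the $i$-blocks to the image of $V_i$ and keeping the images of the other vertices. The number of $i$-blocks adjacent to $y$ has the same parity as the number of neighbours of $y$ in $V_i$, so $y$ remains odd or even as before. Now let $P$ be an $i$-block. Modulo two, its number of neighbours in $V'_j\setminus X$ equals the number of edges of $F$ between $P\cap V_i$ and $V'_j\setminus X$. Each vertex of $X$ sends an even number of edges to $P\cap V_i$, so we may replace $V'_j\setminus X$ by $V'_j$ in this count. The result is congruent to the number of odd vertices in $P\cap V_i$, whatever $j$ is. Thus every block is odd or even, and an odd number of $i$-blocks are odd. No odd vertex of $V'$ was removed. Therefore $F'$ has an oddomorphism to $K_{m,m}$, a contradiction which proves the claim.

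By Theorem~\ref{thm:matroid} we can now partition all of $\ev$ into independent sets $I_1,\dots,I_m$. Contract each $i$-block to a letter of colour $i$, and let $W=V'\setminus\ev$. The set $W$ is nonempty. Its vertices are odd, so each has a neighbour of every colour. By (a),
\[|L|\le|V|-|\ev|\le|V'|-|\ev|=|W|.\]
Deleting surplus edges gives the required system.
\end{proof}

\begin{remark}
This minor has average degree at least $m$. The theorem of Kostochka~\cite{kos} and Thomason~\cite{tho} therefore already gives $f(t)=O(t\sqrt{\log t})$, and with it a short proof of the weak conjecture. Their bound is tight for general graphs, so to remove the factor $\sqrt{\log t}$ we must use the colours.
\end{remark}

\section{Minors from dominating sets}\label{sec:dom}

Our aim in this section is to find a $K_{t,t}$ minor in every $Ct$-system with $|W|\ge|L|$. We begin with a consequence of Hall's theorem.

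\begin{lemma}\label{lem:prune}
Let $a$ be a positive integer and let $W_0$ be a nonempty set of words with $|W_0|\ge a|N(W_0)|$. Then there is a nonempty $W_1\subseteq W_0$ with
\[|W_1|-a|N(W_1)|\ge|W_0|-a|N(W_0)|\]
such that the letters in $N(W_1)$ are the centres of pairwise disjoint stars, each having $a$ leaves in $W_1$.
\end{lemma}

\begin{proof}
Choose a nonempty $W_1\subseteq W_0$ maximising $|W_1|-a|N(W_1)|$. Suppose that some $J\subseteq N(W_1)$ has fewer than $a|J|$ neighbours in $W_1$. Deleting them from $W_1$ strictly increases this quantity. It becomes positive, so the remaining set is nonempty, a contradiction. Hall's theorem now provides the stars.
\end{proof}

It will be convenient to use a word for three separate purposes. The \emph{tripling} $\Gamma^{(3)}$ of a system $\Gamma$ is obtained by replacing each word $w$ by three copies $w^1,w^2,w^3$, each with the same neighbours as $w$.

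\begin{lemma}\label{lem:triple}
Every $Ct$-system with $|W|\ge|L|$ has a minor $\Gamma^{(3)}$, where $\Gamma$ is a $50t$-system with at least $2^{20}$ times as many words as letters.
\end{lemma}

\begin{proof}
Keep only the $50t(2^{20}+2)\le Ct/3$ smallest colours. There are now at least three times as many words as letters. Apply Lemma~\ref{lem:prune} with $a=3$, and keep only $W_1$ and $L_1=N(W_1)$. Let $D_1,\dots,D_{50t}$ be the smallest colour classes of $L_1$ and let $D$ be their union, so that $|L_1|\ge(2^{20}+2)|D|>0$.

Start with $A_i=D_i$, and go through the stars centred in $L_1\setminus D$ one at a time. If, for some $i$, two leaves of the star have their letters of colour $i$ in different components of the subgraph induced by $A_i$, then add the star to one such $A_i$. Each addition lowers the total number of components, so at most $|D|$ stars are added. At least $|L_1|-2|D|\ge2^{20}|D|$ stars are passed over, and the three leaves of such a star are adjacent to a common component of each $A_i$. Contract each component of $A_i$ to a letter of colour $i$. There are at most $|D|$ letters, and the leaves of each star that was passed over serve as the three copies of a word.
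\end{proof}

For the next definition and lemma, fix $t\ge2$ and a $50t$-system $\Gamma$ with $n=|W|\ge2^{20}|L|$. Divide the colours into five \emph{palettes} of $10t$ colours each, and let $L_B$ be the set of letters whose colour is in the palette $B$. For a set $W_1$ of words let $\sigma(W_1)=|W_1|-|N(W_1)|$.

\begin{definition}
An \emph{$R$-state} is a triple $(W_1,B,S)$, where $W_1\subseteq W$, $B$ is a palette and $S\subseteq L_B$, such that $|S|\le n/R$ and every component of $\Gamma[W_1\cup(L_B\setminus S)]$ contains fewer than $t$ words.
\end{definition}

The next lemma is the heart of the proof. In the absence of the minor, it doubles $R$ at a cost in words that decreases geometrically.

\begin{lemma}\label{lem:step}
Suppose that $\Gamma^{(3)}$ has no $K_{t,t}$ minor. Let $R\ge2^{20}$, and let $(W_1,B,S)$ be an $R$-state with $\sigma(W_1)>0$. Then $R\le n$, and there is a $2R$-state $(W_2,B',S')$ with $\sigma(W_2)\ge\sigma(W_1)-3nR^{-1/4}$.
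\end{lemma}

\begin{proof}
By Lemma~\ref{lem:prune} with $a=1$, we may shrink $W_1$, without decreasing $\sigma(W_1)$, so that there is an injection $\omega\colon N(W_1)\to W_1$ with $\omega(u)$ adjacent to $u$. For the rest of the proof we ignore words outside $W_1$ and letters outside $N(W_1)$. Call the components of $\Gamma[W_1\cup(L_B\setminus S)]$ \emph{clusters}. A letter $u$ of a cluster has $\omega(u)$ in the same cluster, so each cluster has fewer than $t$ letters. Since a word has $10t$ letters in $L_B$, the set $S$ is nonempty, and thus $R\le n$. Put
\[k=tR^{-1/4},\qquad\lambda=R^{1/2}.\]

\medskip\noindent\textbf{Step 1: Choosing the letters to join up.}
Start with the set $L_B\setminus S$. As long as the current set contains a letter $u$ such that $\omega(u)$ has fewer than $k$ letters in the current set, remove $u$ and call it \emph{peeled}. Let $Q_0$ be the set that remains. Then
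\begin{equation}\label{eq:core}
\omega(u)\text{ has at least $k$ letters in $Q_0$, for every }u\in Q_0.
\end{equation}
Call a word \emph{thin} if it has fewer than $k$ letters in $Q_0$. For $J\subseteq Q_0$, let $e(J)$ count the thin words that have no letter in $Q_0\setminus J$. Choose $U\subseteq Q_0$ maximising $e(U)-\lambda|U|$, and put $Q=Q_0\setminus U$. Comparing $U$ with $\varnothing$ and with its supersets gives
\begin{equation}\label{eq:U}
|U|\le n/\lambda,\qquad e(U\cup J)-e(U)\le\lambda|J|\quad\text{for all }J\subseteq Q.
\end{equation}
For $J\subseteq U$ we have $e(U)-e(U\setminus J)\ge\lambda|J|\ge|J|$, so at least $|J|$ thin words have a letter in $J$. By Hall's theorem there is an injection $\omega'$ from $U$ to the thin words with $\omega'(u)$ adjacent to $u$.

Let $D=L_B\setminus Q$. Order $D$ by listing first $S$, then the peeled letters in the order of their removal, and then $U$. Define the \emph{link} of $u\in D\setminus S$ to be the vertex $\omega(u)^1$ of $\Gamma^{(3)}$ if $u$ is peeled, and $\omega'(u)^2$ if $u\in U$. Distinct letters have distinct links. Call a colour of $B$ \emph{bad for $u$} unless the link of $u$ has a neighbour of that colour which lies in $D$ and precedes $u$. By construction fewer than $k$ colours are bad for $u$, and the colour of $u$ is one of them.

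\medskip\noindent\textbf{Step 2: Grouping the colours.}
Partition $B$ uniformly at random into $2t$ \emph{groups} of five colours. Call $u\in D\setminus S$ \emph{stranded} if all five colours in the group containing its colour are bad for $u$. If $b<k$ colours are bad for $u$, this has probability
\[\binom{b-1}{4}\Big/\binom{10t-1}{4}\le\Big(\frac{b}{10t}\Big)^4\le\frac1R.\]
There are at most $n$ letters, so we can fix a partition with at most $n/R$ stranded letters.

For a group $g$, let $D_g$ consist of the letters of $D$ with colour in $g$. Let $A_g$ consist of $D_g$ and the links of the letters in $D_g\setminus S$. The sets $A_g$ are disjoint, and we regard them as induced subgraphs of $\Gamma^{(3)}$. Every component of $A_g$ contains a letter. Its first letter is in $S$ or is stranded, as otherwise the link of that letter would lead to an earlier one. Hence the $A_g$ have at most $2n/R$ components in total.

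\medskip\noindent\textbf{Step 3: Joining components.}
If a word $w$ has a letter in $D_g$, fix one such letter $\varphi_g(w)$; otherwise $\varphi_g(w)$ is undefined. Repeat the following for as long as possible. Find a group $g$ and a path $w\,v\,w'$ in $\Gamma$ such that $v$ is a letter outside $D$ (of any palette), none of $w,v,w'$ lies on a path chosen earlier, and $\varphi_g(w)$ and $\varphi_g(w')$ are defined and lie in different components of $A_g$. Add $w^3$, $v$ and $(w')^3$ to $A_g$.

The $A_g$ stay disjoint, and every repetition lowers their total number of components. So the sets $Y$ of letters and $X$ of words on the chosen paths satisfy $|Y|\le2n/R$ and $|X|\le4n/R$. When the process stops, we have the following.
\begin{enumerate}
\item[$(*)$] If two words $w,w'\notin X$ share a letter outside $D\cup Y$, and $\varphi_g(w)$ and $\varphi_g(w')$ are defined, then these two letters lie in the same component of $A_g$.
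\end{enumerate}

\noindent\textbf{Step 4: Discarding words.}
We next arrange that the remaining words have few letters in $Q$, since these are what can make $\varphi_g$ undefined. Let
\[Z=\{u\in Q: u\in Y\text{ or }\omega(u)\in X\},\]
so that $|Z|\le6n/R$. Call the components of $\Gamma[(W_1\setminus X)\cup(Q\setminus Z)]$ \emph{pieces}. Each piece lies in a cluster. If a piece contains a letter $u$ then it contains $\omega(u)$, so it has at least as many words as letters.

Call a cluster \emph{spoiled} if it contains at least $k/2$ letters of $U\cup Z$. The number of words in spoiled clusters is at most
\[t\cdot\frac{|U|+|Z|}{k/2}\le2nR^{-1/4}+12nR^{-3/4}.\]
Let $P$ be a piece with $p$ words in a cluster that is not spoiled. There are two cases.

\emph{Case 1: $P$ contains a letter $u$.} By~\eqref{eq:core}, the word $\omega(u)$ has more than $k/2$ letters in $Q\setminus Z$. These belong to $P$, so $p>k/2$. Any letter in $Q$ of a word of $P$ is either in $P$ or is one of the fewer than $k/2$ letters of $Z$ in the cluster. Thus the words of $P$ together have at most $2p$ letters in $Q$.

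\emph{Case 2: $P$ is a single word $w$.} All letters of $w$ in $Q_0$ lie in $U\cup Z$, so there are fewer than $k/2$ of them. Hence $w$ is thin and is counted by $e(U\cup Z)$. Call $w$ \emph{exceptional} if it has a letter in $Q$, in which case it is not counted by $e(U)$. By~\eqref{eq:U}, there are at most $\lambda|Z|\le6nR^{-1/2}$ exceptional words.

Obtain $W_2$ from $W_1$ by deleting $X$, the words in spoiled clusters, and the exceptional words. As $R^{1/4}\ge32$, the number of deleted words is at most
\[nR^{-1/4}\big(4R^{-3/4}+2+12R^{-1/2}+6R^{-1/4}\big)\le3nR^{-1/4}.\]
This gives the required bound on $\sigma(W_2)$. Moreover, $W_2$ is a union of word sets of pieces, which we call \emph{retained}. A retained piece with $p$ words has $p<t$, and its words have at most $2p$ letters in $Q$.

\medskip\noindent\textbf{Step 5: A minor or a new state.}
Let $\Gamma'$ be the subgraph of $\Gamma$ induced by $W_2$ and the letters outside $D\cup Y$. Each retained piece is a connected subgraph of $\Gamma'$.

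Suppose that a component of $\Gamma'$ contains at least $t$ words. Start with a retained piece in this component. Add further retained pieces one at a time, each containing a word that has a common neighbour in $\Gamma'$ with a word already chosen, until at least $t$ words have been chosen. The resulting set $T$ of words satisfies $t\le|T|<2t$, and so $|N(T)\cap Q|<4t$. If $\varphi_g(w)$ is undefined for some $w\in T$, then all five letters of $w$ with colours in $g$ lie in $Q$. This happens for fewer than $4t/5$ groups, so there are at least $t$ groups $g$ for which $\varphi_g$ is defined on all of $T$.

Any two words of $T$ are joined by a sequence of words of $T$ in which consecutive ones share a letter outside $D\cup Y$. By $(*)$, for each of these $t$ groups the set $\varphi_g(T)$ lies in a single component of $A_g$. Since $T\cap X=\varnothing$, the vertices $w^3$ with $w\in T$ lie in none of the $A_g$, and each of them is adjacent to all of these $t$ components. This is a $K_{t,t}$ minor of $\Gamma^{(3)}$, contrary to assumption.

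Therefore every component of $\Gamma'$ contains fewer than $t$ words. Among the four palettes other than $B$, choose $B'$ with $|Y\cap L_{B'}|\le|Y|/4\le n/(2R)$, and let $S'=Y\cap L_{B'}$. Since $D\subseteq L_B$, the set $L_{B'}\setminus S'$ avoids $D\cup Y$. So $(W_2,B',S')$ is a $2R$-state.
\end{proof}

\begin{theorem}\label{thm:dom}
Every $Ct$-system with $|W|\ge|L|$ has a $K_{t,t}$ minor.
\end{theorem}

\begin{proof}
The case $t=1$ only asks for an edge, so let $t\ge2$. Take $\Gamma$ from Lemma~\ref{lem:triple}, and suppose that $\Gamma^{(3)}$ has no $K_{t,t}$ minor. From now on $W$, $L$ and $n$ refer to $\Gamma$. For any palette $B$, the triple $(W,B,L_B)$ is a $2^{20}$-state, and $\sigma(W)\ge(1-2^{-20})n$. Apply Lemma~\ref{lem:step} repeatedly. The total decrease of $\sigma$ is at most
\[\sum_{j\ge0}3n\,(2^{20+j})^{-1/4}=\frac{3n}{32\,(1-2^{-1/4})}<\frac{21n}{32}.\]
Thus $\sigma$ stays positive and the lemma applies indefinitely. It yields $2^{20+j}\le n$ for all $j$, which is absurd.
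\end{proof}

The \emph{domatic number} of a graph is its maximum number of pairwise disjoint dominating sets. A \emph{lift} of $K_d$ consists of $d$ disjoint independent sets with a perfect matching between every two of them.

\begin{cor}\label{cor:domatic}
The domatic number of a graph $G$ is less than $2^{29}\had(G)$. In particular, every lift of $K_d$ has Hadwiger number greater than $2^{-29}d$.
\end{cor}

\begin{proof}
Let $t=\had(G)$ and suppose that $G$ has $2Ct$ disjoint dominating sets. Take the $Ct$ smallest as colour classes and the union of the others as $W$. After deleting edges we have a $Ct$-system with $|W|\ge|L|$. By Theorem~\ref{thm:dom}, $G$ has a $K_{t,t}$ minor and hence a $K_{t+1}$ minor, a contradiction.
\end{proof}

\section{Homomorphism counts from graphs excluding a minor}\label{sec:hom}

Combining the last two sections gives our main result.

\begin{theorem}\label{thm:main}
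Suppose that $F$ has a weak oddomorphism to $G$. If $G$ has a $K_{Ct,Ct}$ minor, then $F$ has a $K_{t,t}$ minor. Consequently, $\had(G)<2^{29}\had(F)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rob}(2), some minor of $F$ has an oddomorphism to $K_{Ct,Ct}$. Theorems~\ref{thm:system} and~\ref{thm:dom} give the first assertion. For the second, let $t=\had(F)$. If $\had(G)\ge2Ct$, then $G$ has a $K_{Ct,Ct}$ minor, and so $F$ has a $K_{t+1}$ minor, a contradiction.
\end{proof}

Let $\mathcal H_t$ denote the family of graphs with Hadwiger number at most $t$. The next statement is our approximate form of the strong conjecture. Its deduction from Theorem~\ref{thm:main} follows the proof of~\cite[Theorem~6.2]{rob}.

\begin{cor}\label{cor:closure}
If $\F\subseteq\mathcal H_t$, then every graph in $\cl(\F)$ has Hadwiger number less than $2^{29}t$.
\end{cor}

\begin{proof}
Let $\had(G)\ge2^{29}t$, and let $G'$ be a component of $G$ with the same Hadwiger number. Let $H$ and $H'$ be the disjoint unions of $K_{|V(G)|}$ with $G'_0$ and $G'_1$ respectively. For connected $F$,
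\[\hom(F,H)-\hom(F,H')=\hom(F,G'_0)-\hom(F,G'_1).\]
By Theorems~\ref{thm:rob}(1) and~\ref{thm:main}, this is zero for all connected $F\in\mathcal H_t$. Homomorphism counts are multiplicative over the components of $F$, so $H\cong_{\mathcal H_t}H'$ and hence $H\cong_\F H'$. On the other hand, every component $F$ of $G$ satisfies $\hom(F,H)\ge\hom(F,H')>0$, and the first inequality is strict for $F=G'$. Thus $\hom(G,H)>\hom(G,H')$, and $G\notin\cl(\F)$.
\end{proof}

The linear bound also tells us how large the examples for the weak conjecture must be.

\begin{cor}\label{cor:size}
Let $t\ge2$. There are non-isomorphic graphs $H\cong_{\mathcal H_t}H'$ with at most $8C^2t^2$ vertices each and maximum degree at most $6$. Conversely, if $H\cong_{\mathcal H_t}H'$ and $H$ has fewer than $\binom{t+1}{2}$ edges, then $H$ and $H'$ are isomorphic.
\end{cor}

\begin{proof}
Let $m=Ct$. Form $G$ from $K_{m,m}$ by replacing each vertex by a path on $m$ vertices and attaching its $m$ edges to distinct vertices of that path. Then $G$ is connected, has $2m^2$ vertices and maximum degree $3$, and has a $K_{m,m}$ minor. By Theorems~\ref{thm:rob}(1) and~\ref{thm:main}, the graphs $G_0$ and $G_1$ are non-isomorphic and $G_0\cong_{\mathcal H_t}G_1$. Each has at most four vertices $(v,S)$ for each $v\in V(G)$, and $(v,S)$ has at most two neighbours $(u,T)$ for each neighbour $u$ of $v$.

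For the converse, M\"obius inversion expresses the number of injective homomorphisms from $H$ as a linear combination of homomorphism counts from the loopless quotients of $H$. These quotients have fewer than $\binom{t+1}{2}$ edges, so they lie in $\mathcal H_t$. Since $H$ has an injective homomorphism to itself, it therefore has one to $H'$. As $K_1,K_2\in\mathcal H_t$, the two graphs have equally many vertices and edges, so this map is an isomorphism.
\end{proof}

\section{Discussion}

We have made no attempt to optimise $C$, and our argument does not identify the best constant. Let $f(t)$ now denote the least value that works in Question~\ref{q:rob}. By~\cite{certik} and Theorem~\ref{thm:main}, we have $t<f(t)\le2^{29}t$ for $t\ge8$.

\begin{question}
Does $f(t)/t$ converge, and if so, to what?
\end{question}

The failure of $f(t)=t$ only concerns the graphs $G_0$ and $G_1$. Other constructions might give a better constant in Corollary~\ref{cor:closure}, and our results leave room for the exact statement.

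\begin{question}
For which $t$ is $\cl(\mathcal H_t)=\mathcal H_t$?
\end{question}

\end{document}
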